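\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\uu}{\mathsf{u}}

\begin{document}

\title{Final bimodels beyond traces}
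\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner showed that continuous stream functions, closed sets of streams and
measures on streams are the final bimodels for input, non-deterministic
choice and probabilistic choice, and asked whether richer theories have
similar descriptions. We give a negative answer, already for the standard
combination of the two kinds of choice. On finite systems, equality in this
final bimodel is strictly finer than trace equivalence, is
$\Sigma^1_1$-complete, and is not Borel in the transition probabilities; the
terminal sequence converges at no countable ordinal. The failure persists in
a wide class of finitary extensions of the theory. We also identify the
discrepancy: it consists precisely of infinitesimals. Dividing these out
yields Segala's trace distributions, which thus form the final bimodel among
archimedean models.
\end{abstract}

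\maketitle

\section{Introduction}

A machine which emits a stream of letters from an alphabet $B$, while
performing effects from an algebraic theory $\E$, can be presented by a set of
states $S$ and a function $S \to E(B \times S)$ into a free $\E$-model. The
final such machine classifies branching-time behaviour. Often one wants to
retain only the \emph{trace} of a state, which records what is emitted and
forgets how the effects were interleaved with the emissions.

Garner~\cite{Gar23} proposed a uniform way of doing so. In place of sets of
states, one takes arbitrary $\E$-models $K$ with a homomorphism
$K \to B \cdot K$ into the coproduct of $B$ copies of $K$. These are
\emph{bimodels}, a notion going back to~\cite{Fre66,TW70}, and the final
bimodel is meant to be the object of traces. For the theory of input from $A$,
whose machines are the stream processors of~\cite{HPG09}, Garner proved that
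it is the set of continuous functions $A^\N \to B^\N$. For non-deterministic
choice it comprises the non-empty closed subsets of $B^\N$, and for
probabilistic choice the probability measures on $B^\N$~\cite{Gar18}. He asked
whether there are similar descriptions for more elaborate theories, and
Yoshida~\cite{Yos22} supplied one for theories without equations.

A natural test is to combine the two kinds of choice. This gives the theory
$\C$ of \emph{convex semilattices}, whose machines are Segala systems, that
is, Markov decision processes with output. They have a standard trace
semantics~\cite{Seg95}: a state denotes its set of \emph{trace distributions},
the measures on $B^\N$ which it produces under the various schedulers. One
would therefore expect the final bimodel to consist of closed convex sets of
measures. Our main result shows how far this is from the truth.

\begin{thm}\label{thm:A}
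Let $X \subseteq (0,1)$ be a $\Sigma^1_1$ set. There is a finite Segala system
over $\{0,1\}$, built from rational choices and a coin of bias $\theta$, with
two states which have the same trace distributions for every $\theta$, but
which are equal in the final bimodel if and only if $\theta \in X$.
\end{thm}

Here $\Sigma^1_1$ means effectively analytic, and no other sets of biases can
arise. It follows that equality in the final bimodel is $\Sigma^1_1$-complete
on finite rational systems. It also follows that no Borel assignment of
functions, closed sets, measures, or points of any other standard Borel space
can capture this equality. In this precise sense, Garner's question has a
negative answer. The theorem remains true if we add any finitary operations
and equations which admit an idempotent semialgebraic interpretation on the
real line. So it covers stochastic games, and also stream processors that may
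make both kinds of choice.

Our second result says what remains of the principle that final bimodels are
objects of traces. Regard $\R$ as a convex semilattice under maximum and
convex combination, and call a convex semilattice \emph{archimedean} if its
homomorphisms to $\R$ separate points.

\begin{thm}\label{thm:B}
Two elements of the final $\C$-bimodel have the same trace distributions if and
only if no homomorphism to $\R$ separates them. The sets of trace distributions
of Segala systems form the final bimodel in the category of archimedean convex
semilattices.
\end{thm}

There are earlier coalgebraic accounts of traces for these systems.
Jacobs~\cite{Jac08} obtains convex sets of distributions on finite traces by
the Kleisli method of~\cite{HJS07}. Bonchi, Sokolova and
Vignudelli~\cite{BSV22}, who proved the presentation of $\C$ used here, obtain
by determinisation the greatest and least probability of each individual word.
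Trace refinement of finite Markov decision processes is
undecidable~\cite{FKS20}, but its failure always has a finite witness.
Complexity at the level $\Sigma^1_1$ is familiar from recurrence
problems~\cite{Har86}, and bisimilarity of countable, infinitely branching
systems is not Borel~\cite{ST17}. In Theorem~\ref{thm:A} the system is finite
and the functor $B \cdot (\thg)$ is finitary. For finitary functors on sets,
the terminal sequence converges within $\omega + \omega$ steps~\cite{Wor05},
a bound extended to various other categories in~\cite{AMM23}. For ours, no
countable number of steps suffices.

After recalling the background in Section~\ref{sec:systems}, we characterise
equality in a final bimodel by circular equational proofs in
Section~\ref{sec:proofs}. In Section~\ref{sec:arch} we show that such proofs
can establish any inclusion of traces up to an arbitrarily small error, and
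deduce Theorem~\ref{thm:B}.

Theorem~\ref{thm:A} comes from the fact that each step of a circular proof uses
only finitely many equations. We build a tuple of states whose observable
values lie in a convex cone with infinitely many facets, of which a proof can
use only finitely many at each depth. A second system watches for values
lying just beyond a facet. To prove that it sees none, one must choose a
sequence of integers, giving the number of facets used at each depth, and we
arrange that this sequence must dominate a branch through a prescribed tree.
Section~\ref{sec:control} develops the tools for this, and
Section~\ref{sec:analytic} carries it out. Our cone is inscribed in a
parabola; the use of a parabola to defeat polyhedral invariants is due to
Monniaux~\cite{Mon19}. Section~\ref{sec:compare} draws the consequences.

\section{Segala systems as residual comodels}\label{sec:systems}

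This section fixes notation and describes traces for the theories we consider.
Throughout, $B$ is a finite set containing two distinct letters $0$ and $1$,
and all theories are finitary.

We write $E(X)$ for the free model of a theory $\E$ on a set $X$, and
$f^\dagger$ for the homomorphic extension of a function $f$ on the generators.
An equation in $E(X)$ \emph{follows from} a set of equations $\Phi$ if it lies
in the congruence generated by $\Phi$. The copower $B \cdot K$ of a model has
injections $\iota_b$ and is computed from a presentation by
\begin{equation}\label{eq:copower}
 B \cdot \bigl(E(X)/\Phi\bigr) = E(B \times X)/(B \times \Phi),
\end{equation}
where $B \times \Phi$ contains $\iota_b a = \iota_b a'$ for each $b \in B$ and
each equation $a = a'$ of $\Phi$.

\begin{defi}[System, bimodel]
An \emph{$\E$-system} is a set $S$ with a function
$\gamma \colon S \to E(B \times S)$. An \emph{$\E$-bimodel} is an $\E$-model
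$K$ with a homomorphism $\kappa \colon K \to B \cdot K$. A map of bimodels is a
homomorphism commuting with the structure maps.
\end{defi}

In the terminology of~\cite{Gar23}, these are the $\E$-residual
$\T_B$-comodels and the $\E$-$\T_B$-bimodels, where $\T_B$ is the theory with
one $B$-ary operation and no equations. A final bimodel
$\zeta \colon Z \to B \cdot Z$ always exists~\cite{Ber08}; we write $Z_\E$ when
the theory needs to be named. A system yields a bimodel
$(E(S), \gamma^\dagger)$, and hence a map $\dbr{\thg} \colon E(S) \to Z$.

\begin{defi}[Trace equivalence]
The \emph{terminal sequence} is given by $V_0 = 1$, by
$V_{\xi+1} = B \cdot V_\xi$, and by inverse limits at limit ordinals. Each
bimodel has a cone of projections $\pi_\xi \colon K \to V_\xi$ with
$\pi_{\xi+1} = (B \cdot \pi_\xi) \circ \kappa$, and bimodel maps preserve these.
Two elements are \emph{trace equivalent} if $\pi_n$ identifies them for every
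finite $n$.
\end{defi}

In Garner's three examples, $V_n$ comprises the continuous functions
$A^\N \to B^n$, the non-empty subsets of $B^n$, and the distributions on $B^n$.
So this is the usual trace equivalence, and his results show that it agrees
with equality in $Z$.

\begin{defi}[Convex semilattice]
The theory $\C$ has a semilattice operation $\vee$ and the operations $+_r$ of a
convex algebra, for $r \in (0,1)$, subject to their usual equations and to
\[ (x \vee y) +_r z = (x +_r z) \vee (y +_r z). \]
We write $x \leq y$ for the equation $x \vee y = y$. All operations are
monotone for this order.
\end{defi}

The real line is a model, with $x \vee y = \max(x,y)$ and
$x +_r y = rx + (1-r)y$. Let $D(X)$ be the set of finitely supported
distributions on $X$. By~\cite{BSV22}, the free model $C(X)$ is the set of
non-empty polytopes in $D(X)$, ordered by inclusion, with each polytope being
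the join of its vertices. The value of $a \in C(X)$ at $v \in \R^X$ is its
support function $a(v) = \max_{\mu \in a} \mu \cdot v$. Hence
\begin{equation}\label{eq:support}
 a \leq a' \text{ in } C(X) \quad\iff\quad a(v) \leq a'(v) \text{ for all } v \in \R^X.
\end{equation}

For this theory, $V_n = C(B^n)$, and the connecting maps delete the last
letter. For $z \in Z_\C$, let $\tr(z)$ be the closed convex set of Borel
probability measures on $B^\N$ whose marginal on $B^n$ lies in $\pi_n(z)$ for
every $n$. As $\pi_{n+1}(z)$ projects onto $\pi_n(z)$, the marginals of $\tr(z)$
exhaust $\pi_n(z)$. Thus $z$ and $z'$ are trace equivalent just when
$\tr(z) = \tr(z')$.

\begin{exa}[Segala systems]
By a \emph{Segala system} we mean a $\C$-system. It offers in each state a
polytope of distributions on pairs of a letter and a next state. A scheduler
picks a point of this polytope at every step, depending on the history, and so
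induces a measure on $B^\N$. By induction, $\pi_n\dbr{s}$ is the set of
distributions of the first $n$ letters obtainable from $s$. The schedulers form
a compact space, on which the induced measure depends continuously; so
$\tr\dbr{s}$ is exactly the set of trace distributions of $s$.
\end{exa}

Our negative results will hold for all of the following theories.

\begin{defi}[Semialgebraic extension]
A \emph{semialgebraic extension} of $\C$ is a theory $\E$ obtained from $\C$ by
adding finitary operations and equations, together with an extension of the
$\C$-model $\R$ to an $\E$-model in which each basic operation $\sigma$ is
semialgebraic and satisfies $\sigma(x,\dots,x) = x$.
\end{defi}

\begin{exa}
The theory $\C$ is itself such an extension. We may add an input operation of
finite non-zero arity, interpreted as a projection, with or without equations
making it commute with the choices. We may add a second player's choice
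$\wedge$, interpreted as minimum, with any equations valid in $\R$.
\end{exa}

\begin{defi}[Valuation, test]
Let $\E$ be a semialgebraic extension. A \emph{valuation} is a homomorphism
$Z_\E \to \R$. Constant functions are valuations, and a family of valuations
$(v_b)_{b \in B}$ yields another, $[v_b]_{b \in B} \circ \zeta$. A \emph{test} is
a valuation obtained from constants by finitely many uses of this operation.
\end{defi}

When $\E = \C$, the tests are the maps $z \mapsto \pi_n(z)(g)$ for
$g \in \R^{B^n}$: they give the best expected value of a reward depending on
finitely many letters. They are closed under adding constants and under
non-negative scaling, and by~\eqref{eq:support},
\begin{equation}\label{eq:tests}
 \tr(z) \subseteq \tr(z') \quad\iff\quad v(z) \leq v(z') \text{ for every test } v.
\end{equation}

\section{Equality as circular provability}\label{sec:proofs}

In this section $\E$ is any theory. The following is a presentation by
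generators of the bisimulations of~\cite[\S5]{Gar23}, in the style of
bisimulation up to congruence~\cite{BP13}.

\begin{defi}[Circular proof]
A \emph{circular proof} in a system $(S,\gamma)$ is a set $\Phi$ of equations in
$E(S)$ such that, for each $a = a'$ in $\Phi$, the \emph{unfolding}
$\gamma^\dagger a = \gamma^\dagger a'$ follows from $B \times \Phi$.
\end{defi}

A union of circular proofs is a circular proof. Choose, once and for all, a
function
\begin{equation}\label{eq:lift}
 g \colon Z \to E(B \times Z) \quad\text{such that $g(z)$ represents $\zeta(z) \in B \cdot Z$.}
\end{equation}
This makes the set $Z$ into a system. Evaluation $E(Z) \to Z$ is then a bimodel
map, so that $\dbr{z} = z$. In particular, every element of $Z$ is denoted by a
state of some system.

\begin{lem}\label{lem:circular}
If $a = a'$ belongs to a circular proof, then $\dbr{a} = \dbr{a'}$. Conversely,
if $S$ is countable and $\dbr{a} = \dbr{a'}$, then $a = a'$ belongs to a
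countable circular proof in a countable system extending $S$.
\end{lem}
\begin{proof}
If $\Phi$ is a circular proof, then by~\eqref{eq:copower} the map
$\gamma^\dagger$ descends to a bimodel structure on $E(S)/\Phi$. By finality,
$\dbr{\thg}$ factors through this quotient.

For the converse, form the system $S + Z$. The kernel of the surjection
$\dbr{\thg} \colon E(S+Z) \to Z$ contains $a = a'$, and it is a circular proof
by~\eqref{eq:copower}. Start with $S$ and $a = a'$. For each state collected,
add the finitely many states in its transition. For each equation collected,
add the finitely many states and equations used in one derivation of its
unfolding. After $\omega$ rounds we have the required system and proof.
\end{proof}

The \emph{shape} of a finite $\C$-system is the list of its transition terms
with the probabilities erased.

\begin{cor}\label{cor:upper}
For finite $\C$-systems, equality of two states in $Z_\C$ is a $\Sigma^1_1$
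condition on the shape, the states and the probabilities.
\end{cor}
\begin{proof}
A countable extension of the system, a countable set of equations, and a finite
equational derivation of each unfolding can together be coded by a sequence of
integers and reals. Correctness of such a code is arithmetical, since the side
conditions on the axioms of $\C$ are polynomial equations between
probabilities. Now apply Lemma~\ref{lem:circular}.
\end{proof}

\section{Trace distributions as a final archimedean bimodel}\label{sec:arch}

In this section we take $\E = \C$ and prove Theorem~\ref{thm:B}. We first show
that a consequence of some equations over the reals can be derived from them
equationally, provided that we allow a small error. This is an analogue for
convex semilattices of the Positivstellensatz behind Strassen's asymptotic
spectrum~\cite{Str88}.

\begin{lem}\label{lem:positiv}
Let $X$ be finite and non-empty, let $\uu$ be the uniform distribution on $X$,
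and let $\top = \bigvee X$. Let $\Phi$ be a set of equations in $C(X)$, and
suppose that $a(v) \leq a'(v)$ for every $v \in \R^X$ satisfying $\Phi$. Then
$\uu +_\varepsilon a \leq \top +_\varepsilon a'$ follows from $\Phi$ for every
$\varepsilon \in (0,1)$.
\end{lem}
\begin{proof}
We may assume $|X| \geq 2$. Write $c \preceq c'$ if $c \leq c'$ follows from
$\Phi$. We work in the affine hull of the simplex $\Delta = D(X)$, and put
\[ J = \{\mu \in \Delta : \mu \preceq \top +_\varepsilon a'\}. \]
This set is convex. It contains $\varepsilon\Delta + (1-\varepsilon)a'$, so has
non-empty interior. We claim that its closure $\overline J$ contains
$\varepsilon\Delta + (1-\varepsilon)a$. Granting this, for each vertex $p$ of $a$
the point $\uu +_\varepsilon p$ is interior to $\overline J$ and so lies in $J$.
Taking the join over $p$ gives the result.

A closed convex set with non-empty interior is the intersection of its tangent
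half-spaces, meaning those which are the only supporting half-space at some
boundary point~\cite[Theorem~18.8]{Roc70}. So let
$H = \{\mu : \mu \cdot v \leq z \cdot v\}$ be tangent to $\overline J$ at $z$. We
must show that $H$ contains $\varepsilon\Delta + (1-\varepsilon)a$. If $z$ is on
the boundary of $\Delta$, then uniqueness gives $H \supseteq \Delta$. So suppose
that $z$ is interior to $\Delta$.

We show that $v$ satisfies $\Phi$. If not, there are distributions with
\[ p \preceq q_1 \vee \dots \vee q_m \qquad\text{and}\qquad
   q_j \cdot v < p \cdot v \ \text{ for all } j. \]
The ray from $z$ in the direction $q_j - p$ meets the interior of $J$, since
otherwise separating the two would give a second supporting half-space at $z$.
So for small enough $\lambda \in (0,1)$, all the points $z + \lambda(q_j - p)$ are
interior to $J$, and $z - \lambda p$ has positive coordinates. Every $z'$ close
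enough to $z$ can then be written as $p +_\lambda \rho$, where $\rho \in \Delta$
and each $q_j +_\lambda \rho = z' + \lambda(q_j - p)$ lies in $J$. Thus
\[ z' = p +_\lambda \rho \preceq \textstyle\bigvee_j (q_j +_\lambda \rho)
   \preceq \top +_\varepsilon a'. \]
This makes $z$ an interior point of $J$, a contradiction.

By hypothesis we now have $a(v) \leq a'(v)$. The maximum of $v$ on
$\varepsilon\Delta + (1-\varepsilon)a$ is therefore at most its maximum on
$\varepsilon\Delta + (1-\varepsilon)a' \subseteq H$, as required.
\end{proof}

The error terms in this lemma can be carried along a circular proof. The
result is that trace inclusion is the order of $Z_\C$ up to infinitesimals, in
the sense of (3) below.

\begin{prop}\label{prop:infinitesimal}
For $z, z' \in Z_\C$, the following are equivalent:
\begin{enumerate}
\item $\tr(z) \subseteq \tr(z')$;
\item $v(z) \leq v(z')$ for every valuation $v$;
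\item there are $y, y' \in Z_\C$ with $y +_\varepsilon z \leq y' +_\varepsilon z'$
for all $\varepsilon \in (0,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Letting $\varepsilon$ tend to $0$ gives (3) $\Rightarrow$ (2), and
\eqref{eq:tests} gives (2) $\Rightarrow$ (1). Assume (1). Choose finite
non-empty sets $S_n \subseteq Z$ with $S_0 = \{z,z'\}$ and
$g(S_n) \subseteq C(B \times S_{n+1})$, and let
$X_n = S_n + \{\uu_n, \top_n\}$. Make the disjoint union of the $X_n$ into a
system by using $g$ on $S_n$, and sending $\uu_n$ and $\top_n$ to the uniform
distribution on, and the join of, $B \times X_{n+1}$. By finality,
$\dbr{s} = s$ for $s \in S_n$.

For $a, a' \in C(X_n)$, write $a \sqsubseteq_n a'$ if
$\tr\dbr{a} \subseteq \tr\dbr{a'}$. Let $\Phi_n$ consist of the inequalities
\[ \uu_n +_\varepsilon a \leq \top_n +_\varepsilon a'
   \qquad\text{for } a \sqsubseteq_n a' \text{ and } \varepsilon \in (0,1). \]
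By Lemma~\ref{lem:circular}, it is enough to show that $\bigcup_n \Phi_n$ is a
circular proof.

Let $A_n \subseteq \R^{X_n}$ be the set of restrictions of tests. We first show
that any $v$ satisfying $\Phi_n$ is in the closure of $A_n$. Suppose not. As
$A_n$ is a cone stable under adding constants, there are linear forms
$h_1, \dots, h_m$, with $m \geq 1$, which vanish on constants and are all
negative at $v$, but are not all negative at any point of $A_n$. (Modulo
constants, take the cone on a small open box around $v$.) Let $\mu$ be uniform
on $X_n$, and take $\delta > 0$ so small that each $\mu + \delta h_i$ is a
distribution. The inequality $\mu \leq \bigvee_i (\mu + \delta h_i)$ holds on
$A_n$, so by~\eqref{eq:tests} it is an instance of $\sqsubseteq_n$. It fails at
$v$, and so the corresponding member of $\Phi_n$ fails at $v$ for small
$\varepsilon$, a contradiction.

Now let $a \sqsubseteq_n a'$. The inequality
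$\gamma^\dagger a \leq \gamma^\dagger a'$ holds at each
$(v_b) \in \R^{B \times X_{n+1}}$ with all $v_b \in A_{n+1}$, because a family of
tests yields a test. By continuity and the preceding paragraph, it holds at
every real solution of $B \times \Phi_{n+1}$. Lemma~\ref{lem:positiv} shows that
\[ \gamma(\uu_n) +_\varepsilon \gamma^\dagger a \leq
   \gamma(\top_n) +_\varepsilon \gamma^\dagger a' \]
follows from $B \times \Phi_{n+1}$, and this is the required unfolding.
\end{proof}

The archimedean convex semilattices form a reflective subcategory, whose
reflector $L$ identifies the points that no homomorphism to $\R$ separates. An
\emph{archimedean bimodel} is a $\T_B$-comodel in this subcategory, that is, an
archimedean $K$ with a homomorphism $K \to L(B \cdot K)$. Since $L$ preserves
copowers, it takes bimodels to archimedean bimodels. The next statement
completes the proof of Theorem~\ref{thm:B}.

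\begin{thm}
The map $\tr$ identifies $LZ_\C$ with the set $\Tr$ of all sets of trace
distributions of states of Segala systems. This is the final archimedean
bimodel.
\end{thm}
\begin{proof}
The first claim follows from Proposition~\ref{prop:infinitesimal}, since every
element of $Z_\C$ is denoted by a state. Free models are archimedean
by~\eqref{eq:support}. So the finite stages of the terminal sequence in the
subcategory are again the $C(B^n)$, and every archimedean bimodel has
projections $\pi_n$ to them, preserved by all maps. These are jointly injective
on $\Tr$. Hence an archimedean bimodel $K$ has at most one map to $\Tr$.

To find one, lift the structure map of $K$, as a function, along the surjection
$C(B \times K) \to L(B \cdot K)$. This makes the set $K$ into a system for which
evaluation $C(K) \to K$ is a surjective map of archimedean bimodels. Elements
identified by evaluation have the same projections, and so the same trace. Thus
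$\tr\dbr{\thg} \colon C(K) \to \Tr$ factors through $K$, and by surjectivity the
factorisation is a map of archimedean bimodels.
\end{proof}

\section{Control systems as residual comodels}\label{sec:control}

From now on, $\E$ is any semialgebraic extension of $\C$. The systems we build
use only the operations of $\C$, but circular proofs and the final bimodel $Z$
are taken over $\E$.

In this section we represent a piecewise linear control system by a finite
system. We then give a sufficient condition and a necessary condition for two
of its states to be equal in $Z$, both in terms of reachability.

The operations of $\C$ are monotone and convex on $\R$. To escape these
restrictions we store numbers as differences. A \emph{tuple of dimension $d$}
is a list $k = (k_0, \dots, k_d)$, and for a real tuple $v$ we put
\[ \overline v = (v_1 - v_0, \dots, v_d - v_0) \in \R^d. \]
A map is \emph{piecewise linear} if its coordinates are built from homogeneous
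linear forms by sums, differences and maxima. It is \emph{rational} if those
forms have rational coefficients.

\begin{defi}[Balanced term]
Let $k$ and $l$ be tuples of variables, of dimensions $d$ and $e$. A term is
\emph{balanced} if it is a join of terms $p(k) +_{1/2} q(l)$, where $p$ and $q$
are distributions. A tuple $f$ of balanced terms \emph{induces} a map $F$ on
$\R^d \times \R^e$ if $\overline{f(v,v')} = F(\overline v, \overline{v'})$ for all
real tuples $v$ and $v'$.
\end{defi}

By distributivity, balanced terms are closed under the operations of $\C$.

\begin{lem}\label{lem:induce}
If $F \colon \R^d \times \R^e \to \R^{d'}$ is rational and piecewise linear, then
some positive multiple of $F$ is induced by balanced terms with rational
probabilities.
\end{lem}
\begin{proof}
Each coordinate of $F$ is a difference of two maxima of linear forms, as one
sees from $\max(a - b, a' - b') = \max(a + b', a' + b) - (b + b')$. Adding
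common terms, we may write $F_i = G_i - G_0$, with each of
$G_0, \dots, G_{d'}$ a maximum of rational linear forms. Put
\[ f_i(v,v') = \tfrac12 \operatorname{mean}(v) + \tfrac12 \operatorname{mean}(v')
   + \varepsilon\, G_i(\overline v, \overline{v'}). \]
For small rational $\varepsilon > 0$, this is a maximum of linear forms with
positive coefficients, which sum to $\frac12$ on each of $v$ and $v'$. So $f$ is
a tuple of balanced terms, and it induces $\varepsilon F$.
\end{proof}

\begin{defi}[Lying in a set]
A tuple $k$ of dimension $d$ in an $\E$-model \emph{lies in}
$A \subseteq \R^d$ if it satisfies every inequality between $\C$-terms that holds
at all real tuples $v$ with $\overline v \in A$. A tuple of states
\emph{provably lies in $A$} if it lies in $A$ in $E(S)/\Phi$ for some circular
proof $\Phi$.
\end{defi}

Lying in $A$ is preserved by homomorphisms and by enlarging $A$. A tuple which
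lies in the hyperplane $\{y : y_1 = 0\}$ has $k_0 = k_1$.

The next lemma turns reasoning about real numbers into equational reasoning.
Unlike Lemma~\ref{lem:positiv}, it makes no error; the price is that one of the
two constraints must be convex. By a \emph{polyhedral cone} we mean a set
defined by finitely many weak homogeneous linear inequalities.

\begin{lem}\label{lem:propagate}
Let $f$ induce $F$, let $A$ be non-empty, let $P$ be a polyhedral cone, and let
$F(A \times P) \subseteq A'$. In any $\E$-model, if $k$ lies in $A$ and $l$ lies
in $P$, then $f(k,l)$ lies in $A'$.
\end{lem}
\begin{proof}
Substituting $f$ into an inequality valid on $A'$ gives an inequality between
balanced terms, valid whenever $\overline v \in A$ and $\overline{v'} \in P$. We
may treat the joinands on its left separately. So suppose that
\[ p(v) + q(v') \leq \max_{1 \leq j \leq m} \bigl(p_j(v) + q_j(v')\bigr) \]
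for all such $v$ and $v'$. For a distribution $\lambda$ on $\{1,\dots,m\}$, write
$p_\lambda = \sum_j \lambda_j p_j$ and $q_\lambda = \sum_j \lambda_j q_j$. Let
\[ \Pi = \{\lambda : q(v') \leq q_\lambda(v') \text{ whenever } \overline{v'} \in P\}. \]
The cone of these $v'$ is finitely generated, so $\Pi$ is a polytope.

Fix $v$ with $\overline v \in A$. As $v'$ varies, the vectors
$(p_j(v) - p(v) + q_j(v') - q(v'))_j$ form a convex set disjoint from the open
negative orthant. Separating the two gives a distribution $\lambda$ with
\[ p_\lambda(v) - p(v) + q_\lambda(v') - q(v') \geq 0
   \qquad\text{whenever } \overline{v'} \in P. \]
Taking $v' = 0$ shows that $p(v) \leq p_\lambda(v)$, and scaling $v'$ shows that
$\lambda \in \Pi$. Thus $\Pi$ is non-empty, and if $\Lambda$ is its set of
vertices, then $p \leq \bigvee_{\lambda \in \Lambda} p_\lambda$ is valid on $A$.

So $k$ satisfies this inequality, while $l$ satisfies $q \leq q_\lambda$ for each
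$\lambda \in \Lambda$. Therefore
\[ p(k) +_{1/2} q(l)
   \leq \bigvee_{\lambda \in \Lambda} \bigl(p_\lambda(k) +_{1/2} q_\lambda(l)\bigr)
   \leq \bigvee_{j} \bigl(p_j(k) +_{1/2} q_j(l)\bigr), \]
the last step because a convex combination is below the join.
\end{proof}

\begin{defi}[Feedback]\label{def:feedback}
Let $l$ be a tuple of states of dimension $e$ in a system, and let $f$ induce
$F \colon \R^d \times \R^e \to \R^d$. The \emph{feedback of $f$ on $l$} is a tuple
$k$ of new states, of dimension $d$, with transitions
\[ \gamma(k) = f(\iota_0 k, \iota_1 l). \]
For inputs $w_j \in \R^e$, put $F^*() = 0$ and
$F^*(w_1, \dots, w_m) = F(F^*(w_2, \dots, w_m), w_1)$. For subsets
$Q_j \subseteq \R^e$, put
\[ \Reach(Q_1, Q_2, \dots) = \{F^*(w_1, \dots, w_m) : m \geq 0,\ w_j \in Q_j\}. \]
\end{defi}

Note that $w_j$ is the $j$th input \emph{from the end}. For the rest of this
section, $k$ is the feedback of $f$ on $l$. For a tuple of states $s$, we write
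$\Test(s)$ for the set of vectors $\overline{v\dbr{s}}$, as $v$ ranges over tests.

\begin{lem}\label{lem:test}
$\Test(k) = \Reach(\Test(l), \Test(l), \dots)$.
\end{lem}
\begin{proof}
A constant test gives the vector $0$, and the test $[v_b] \circ \zeta$ gives
$F(\overline{v_0\dbr{k}}, \overline{v_1\dbr{l}})$. Both inclusions follow by
induction.
\end{proof}

So traces see the control system with its inputs confined to $\Test(l)$. The
next two results show that the final bimodel sees it with inputs confined only
to finitely described approximations of $\Test(l)$, one for each depth.

\begin{prop}\label{prop:sufficient}
If $l$ provably lies in each of the polyhedral cones $Q_1, Q_2, \dots$, then $k$
provably lies in $\Reach(Q_1, Q_2, \dots)$.
\end{prop}
\begin{proof}
Let $A_n = \Reach(Q_{n+1}, Q_{n+2}, \dots)$, so that $0 \in A_n$ and
$F(A_{n+1} \times Q_{n+1}) \subseteq A_n$. Let $\Phi$ consist of the given
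circular proofs, together with the inequalities saying that $k$ lies in $A_n$,
for all $n \geq 0$. Modulo $B \times \Phi$, the tuple $\iota_0 k$ lies in $A_{n+1}$
and $\iota_1 l$ lies in $Q_{n+1}$. By Lemma~\ref{lem:propagate}, $\gamma(k)$ lies in
$A_n$. Thus the unfolding of each new inequality follows from $B \times \Phi$,
and $\Phi$ is a circular proof.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\dbr{k_0} = \dbr{k_1}$, then there are semialgebraic sets
$Q_j \supseteq \Test(l)$ such that the first coordinate vanishes on
$\Reach(Q_1, Q_2, \dots)$.
\end{prop}
\begin{proof}
We identify $k$ and $l$ with their images in $Z$. Call a finite set $\Phi$ of
equations in $E(Z)$ a \emph{fragment} if its members become true on evaluation
in $Z$. Put
\[ \Sol_\Phi(k) = \{\overline{v(k)} : v \colon Z \to \R
   \text{ is a function satisfying } \Phi\}, \]
and likewise for $l$. Only finitely many values of $v$ are involved, so these
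sets are semialgebraic by the Tarski--Seidenberg theorem~\cite{BCR98}. Every
test satisfies $\Phi$, so $0 \in \Sol_\Phi(k)$ and
$\Test(l) \subseteq \Sol_\Phi(l)$.

We claim that for each fragment $\Phi$ there is a fragment $\Psi$ with
\begin{equation}\label{eq:step}
 F\bigl(\Sol_\Psi(k) \times \Sol_\Psi(l)\bigr) \subseteq \Sol_\Phi(k).
\end{equation}
With $g$ as in~\eqref{eq:lift}, the finitely many equations
\[ g^\dagger a = g^\dagger a' \quad (a = a' \text{ in } \Phi), \qquad\qquad
   g(k_i) = f_i(\iota_0 k, \iota_1 l) \quad (0 \leq i \leq d) \]
hold in $B \cdot Z$. By~\eqref{eq:copower} and finitarity, they follow from
$B \times \Psi$ for some fragment $\Psi$. Given functions $v_0$ and $v_1$
satisfying $\Psi$, put $v_b = 0$ for all other $b$, and let $v(z)$ be the value
of the term $g(z)$ under the assignment $(b,z') \mapsto v_b(z')$. This
assignment satisfies $B \times \Psi$, and hence the displayed equations. They
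say that $v$ satisfies $\Phi$ and that $v(k) = f(v_0(k), v_1(l))$. This
proves~\eqref{eq:step}.

Starting from $\Phi_0 = \emptyset$, apply the claim repeatedly to obtain
$\Phi_1, \Phi_2, \dots$, and let $Q_j = \Sol_{\Phi_j}(l)$. If $w_j \in Q_j$ for
$1 \leq j \leq m$, then downward induction on $n$ gives
$F^*(w_{n+1}, \dots, w_m) \in \Sol_{\Phi_n}(k)$. As $k_0 = k_1$ in $Z$, the first
coordinate vanishes on $\Sol_{\Phi_0}(k)$.
\end{proof}

\section{Analytic sets as equalities in a final bimodel}\label{sec:analytic}

We now prove Theorem~\ref{thm:A} in three steps. We first construct a tuple $l$
such that every semialgebraic approximation of $\Test(l)$ admits spurious
inputs. We then simulate a counter machine which can demand such inputs.
Finally, we program this machine using the given set $X$.

Let $\pp(\tau) = (1, \tau, \tau^2)$. For $x = (x_0,x_1,x_2) \in \R^3$ and
$i \in \N$, put
\[ h_i(x) = x_2 - 5 \cdot 4^i x_1 + 4 \cdot 16^i x_0, \qquad\text{so that}\qquad
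   h_i(\pp(\tau)) = (\tau - 4^i)(\tau - 4^{i+1}). \]
Every $h_i$ is non-negative at every point $\pp(4^n)$. Say that $x$
\emph{matches} a vector $x'$ with positive coordinates if, for some
$\lambda > 0$, each coordinate of $x$ is within ten per cent of the corresponding
coordinate of $\lambda x'$. Then
\begin{equation}\label{eq:match}
 x \text{ matches } \pp(2 \cdot 4^i) \quad\implies\quad
 h_i(x) \leq 16^i \lambda\,(4.4 - 9 + 4.4) < 0.
\end{equation}
We will also need $N$ unconstrained inputs. For $n \leq \infty$, put
\[ P_n = \{(x,z) \in \R^3 \times \R^N : h_i(x) \geq 0 \text{ for all } i < n\}. \]
This is a polyhedral cone when $n$ is finite. We write $r^+$ for $\max(r,0)$.

\begin{lem}\label{lem:source}
For every $N$ there is a finite rational system with a tuple $l$ of dimension
$3 + N$ such that:
\begin{enumerate}
\item $l$ provably lies in $P_\infty$, and $\Test(l) \subseteq P_\infty$;
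\item for every semialgebraic $Q \supseteq \Test(l)$ there is $m \in \N$ such that
$(\lambda\pp(\tau), z) \in Q$ for all $\tau \geq m$, all $\lambda > 0$ and all
$z \in \R^N$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with a tuple of states $s$ of dimension $1 + N$, with
$\gamma(s_0) = \iota_1 s_0$ and $\gamma(s_{i+1}) = \iota_0 s_i$. If $v_1$ is the
constant $r$, then the test $[v_b] \circ \zeta$ takes the value $r$ at $s_0$ and
the value $v_0\dbr{s_i}$ at $s_{i+1}$. By induction, tests take arbitrary values
on these states, so $\Test(s) = \R^{1+N}$. By~\eqref{eq:support}, $s$ provably lies
in $\R^{1+N}$.

Now let $M = \operatorname{diag}(1,4,16)$, and consider the map
\[ \R^{3+N} \times \R^{1+N} \to \R^{3+N}, \qquad
   \bigl((x,z),(r,z')\bigr) \mapsto \bigl(Mx + r^+ \pp(1),\ z'\bigr). \]
Induce a positive multiple of it by Lemma~\ref{lem:induce}, and let $l$ be the
feedback on $s$. Let $A$ be the set reachable with unconstrained inputs. Then
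$\Test(l) = A$ by Lemma~\ref{lem:test}, and $l$ provably lies in $A$ by
Proposition~\ref{prop:sufficient}.

If $(x,z) \in A$, then $x$ is a non-negative combination of the vectors
$M^n\pp(1) = \pp(4^n)$. So $A \subseteq P_\infty$, which gives (1). One input with
$r > 0$, followed by $n$ inputs with $r = 0$, shows that $A$ contains every
$(\lambda\pp(4^n), z)$ with $\lambda > 0$. Given $Q$ as in (2), the set
\[ \{\tau \in \R : (\lambda\pp(\tau), z) \in Q \text{ for all } \lambda > 0
   \text{ and all } z\} \]
is semialgebraic, and so a finite union of points and intervals. It contains
every $4^n$, and hence all sufficiently large $\tau$.
\end{proof}

\begin{defi}[Query machine]
A \emph{query machine} with parameter $\theta \in (0,1)$ is a non-deterministic
counter machine. It has finitely many locations, including an initial and a
halting one, and finitely many counters $c_1, c_2, \dots$ ranging over $\N$,
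initially zero. Each of its finitely many edges carries one of these
instructions:
\begin{itemize}
\item increment a counter, decrement a positive counter, or check that a
counter is zero;
\item check that $c_1 < \theta c_2$, or check that $c_1 > \theta c_2$;
\item \emph{query}: check that $c_1$ and $c_2$ are positive, and reset both to zero.
\end{itemize}
The \emph{subject} of a query is the vector $(1, c_1, c_2)$, taken before the reset.
\end{defi}

\begin{lem}\label{lem:machine}
For every query machine there are $d$, $N$ and a tuple of balanced terms, built
uniformly in $\theta$ from $\vee$, rational choices and $+_\theta$, whose induced
map $F_\theta \colon \R^d \times \R^{3+N} \to \R^d$ has the following properties.
\begin{enumerate}
\item Suppose that $F_\theta^*(w_1, \dots, w_m)$ has non-zero first coordinate,
where $w_j = (x^{(j)}, z^{(j)})$. Then there is a halting run of length less than
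$m$ such that, whenever its $j$th step from the end is a query, $x^{(j)}$ matches
the subject.
\item Suppose given a halting run of length $m-1$, and vectors
$x^{(1)}, \dots, x^{(m)}$ such that, whenever the $j$th step from the end is a
query, $x^{(j)}$ is the subject. Then there are inputs
$w_j = (\lambda_j x^{(j)}, z^{(j)})$, with $\lambda_j > 0$, for which
$F_\theta^*(w_1, \dots, w_m)$ has non-zero first coordinate.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be the real vector space with a coordinate $y_q$ for each location $q$
and a coordinate $y_c$ for each counter $c$. A \emph{code} of a configuration is
any positive multiple of the vector with $1$ at the current location, $0$ at the
other locations, and the current values at the counters. Fix a rational code
$y^{\mathrm{in}}$ of the initial configuration.

Number the edges $1, \dots, N-1$. For an edge $i$ from $q$ to $q'$, define a
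linear map $M_i \colon Y \to Y$ as follows. It puts $y_q$ at the location $q'$
and $0$ at the other locations; and it adds $y_q$ to a counter, subtracts $y_q$
from a counter, or resets counters, as the instruction requires. Let
$u_i(y,x)$ be the minimum of $y_q$ and the following quantities:
\begin{itemize}
\item none for an increment, $y_c$ for a decrement of $c$, and $y_q - 2y_c$ for a
zero check of $c$;
\item $\theta y_{c_2} - y_{c_1}$, or its negative, for a comparison with $\theta$;
\item for a query, the three numbers $\frac1{10}x'_n - |x_n - x'_n|$, where
$x' = (y_q, y_{c_1}, y_{c_2})$.
\end{itemize}
If $y$ is a code and $u_i(y,x) > 0$, then the edge is enabled and $M_i y$ is a code
of the next configuration; moreover, for a query, $x$ matches the subject.
Conversely, if the edge is enabled then $u_i(y,x) > 0$, provided in the case of a
query that $x = x'$.

The state of the control system will be $(o,t,y) \in \R \times \R \times Y$. The
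input $z = (z_0, \dots, z_{N-1})$ selects a restart or an edge, the flag $t$ is
positive only while the simulation is valid, and $o$ reports halting. Let
$\operatorname{clip}(y,r)$ truncate each coordinate of $y$ to $[-r,r]$. Put
\[ t_0 = z_0, \qquad
   t_i = \min\bigl(t,\ u_i(y,x),\ z_i - \|M_i y\|_\infty\bigr) \quad (i \geq 1), \]
and define the next state by
\begin{align*}
 y' &= z_0^+\, y^{\mathrm{in}} + \textstyle\sum_{i \geq 1} \operatorname{clip}(M_i y, z_i^+),\\
 t' &= \max_{i \geq 0}\ \min\bigl(\{t_i\} \cup \{-z_n : n \neq i\}\bigr),\\
 o' &= \min(t', y'_{\mathrm{halt}})^+.
\end{align*}
This is a rational piecewise linear function of $(o,t,y,\theta y_{c_2})$ and
$(x,z)$. Apply Lemma~\ref{lem:induce}, treating $\theta y_{c_2}$ as an extra
coordinate. Then substitute $k_n +_\theta k_0$ for the extra variable, where $k_n$
is the variable corresponding to $y_{c_2}$. The resulting balanced terms induce a
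positive multiple $F_\theta$ of the map above. This multiple affects neither signs
nor the configuration being coded.

For (1), observe that $t' > 0$ forces $t_i > 0$ for some $i$, with $z_n < 0$ for all
$n \neq i$. If $i = 0$, then $y'$ codes the initial configuration. If $i \geq 1$,
then $t > 0$, $u_i(y,x) > 0$ and $y' = M_i y$. A state with $o \neq 0$ has a
positive flag, while the starting state $0$ does not. Tracing backwards, we
therefore find a restart followed by a sequence of correctly simulated steps.
The last configuration is halting, since $y_{\mathrm{halt}} > 0$.

For (2), use $w_m$ to restart and the remaining inputs to follow the run. To
select $i$, take $z_i$ sufficiently large and every other $z_n$ negative. At a
query, choose $\lambda_j$ so that $\lambda_j x^{(j)} = x'$; elsewhere take
$\lambda_j = 1$.
\end{proof}

We can now prove the main theorem, of which Theorem~\ref{thm:A} is the case
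$\E = \C$.

\begin{thm}\label{thm:main}
Let $X \subseteq (0,1)$ be $\Sigma^1_1$. There is a finite system, built from
$\vee$, rational choices and $+_\theta$, with states $k_0$ and $k_1$ such that, for
every semialgebraic extension $\E$ of $\C$ and every $\theta \in (0,1)$:
\begin{enumerate}
\item $k_0$ and $k_1$ are trace equivalent;
\item $\dbr{k_0} = \dbr{k_1}$ in $Z_\E$ if and only if $\theta \in X$.
\end{enumerate}
\end{thm}
\begin{proof}
The set $X$ is the projection of an effectively closed subset of
$(0,1) \times \N^\N$; see~\cite{Mos09}. So there are open sets
$O_\rho \subseteq (0,1)$, indexed by finite sequences $\rho$ of natural numbers and
growing as $\rho$ is extended, such that
\[ \theta \in X \quad\iff\quad \text{there is $\alpha \in \N^\N$ with
   $\theta \notin O_{\alpha|n}$ for all $n$.} \]
Each $O_\rho$ is a union of rational intervals, computably enumerated from $\rho$.
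The same is then true of the finite intersections
\[ W_\sigma = \bigcap_{\rho \leq \sigma} O_\rho, \]
where $\rho$ ranges over the sequences of the same length as $\sigma$ which are
bounded by it termwise.

\emph{The machine.} Counter machines compute all partial computable
functions~\cite{Min67}, so there is a query machine which works in the following
two phases. In the first, it guesses a non-empty sequence $\sigma$ and an
interval enumerated into $W_\sigma$, and checks by two comparisons that $\theta$
lies in this interval. It makes no queries, and can complete this phase with
$\sigma$ stored if and only if $\theta \in W_\sigma$.

The second phase is deterministic. While the stored sequence is non-empty, the
machine splits it into an initial part $\rho$ and a last entry $i$. It sets
$c_1 = 2 \cdot 4^i$ and $c_2 = c_1^2$, stores $\rho$ in $c_3$, clears all other
counters, and takes its unique query edge. When the stored sequence is empty,
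it halts.

The configuration just after such a query depends only on $\rho$. So the query
is the $\delta(\rho)$th step from the end of the run, for a number $\delta(\rho)$
which does not depend on $i$. As $|\rho|$ further queries follow,
$\delta(\rho) > |\rho|$. To summarise, there is a halting run guessing
$\sigma = (\sigma_0, \dots, \sigma_{n-1})$ just when $\theta \in W_\sigma$, and its
queries are as follows:
\begin{equation}\label{eq:queries}
 \text{for each $r < n$, the $\delta(\sigma|r)$th step from the end has subject
 $\pp(2 \cdot 4^{\sigma_r})$.}
\end{equation}
Apply Lemma~\ref{lem:machine} to this machine, and let $k$ be the feedback of the
resulting terms on the tuple $l$ of Lemma~\ref{lem:source}.

\emph{Trace equivalence.} Every halting run contains a query, and
by~\eqref{eq:match} no input from $P_\infty$ matches its subject. By
Lemmas~\ref{lem:test}, \ref{lem:source}(1) and~\ref{lem:machine}(1), the first
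coordinate vanishes on $\Test(k)$. For $\E = \C$, this gives (1)
by~\eqref{eq:tests}. For general $\E$, the $n$th projection of a state is obtained
by evaluating its projection in $C(B^n)$ at the generators of $B^n \cdot 1$. So
(1) holds there too.

\emph{Equality when $\theta \in X$.} Let $\alpha$ be a witness, and put
$n_j = \max\{\alpha_r : r < j\}$ for $j \geq 1$. We claim that
\begin{equation}\label{eq:safe}
 \text{the first coordinate vanishes on } \Reach(P_{n_1}, P_{n_2}, \dots).
\end{equation}
Otherwise, Lemma~\ref{lem:machine}(1) gives a halting run, guessing some $\sigma$
of length $n$, whose queries are matched by inputs $w_j \in P_{n_j}$. Let $r < n$
and $j = \delta(\sigma|r)$, so that $j > r$. By~\eqref{eq:match}
and~\eqref{eq:queries} we have $h_{\sigma_r}(x^{(j)}) < 0$, whence
$\sigma_r \geq n_j \geq \alpha_r$. Thus $\alpha|n \leq \sigma$, and
$\theta \in W_\sigma \subseteq O_{\alpha|n}$, contrary to the choice of $\alpha$. This
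proves~\eqref{eq:safe}. Since $l$ provably lies in each $P_{n_j}$,
Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:circular} give
$\dbr{k_0} = \dbr{k_1}$.

\emph{Inequality when $\theta \notin X$.} Suppose that $\dbr{k_0} = \dbr{k_1}$. Take
sets $Q_j$ as in Proposition~\ref{prop:necessary}, and let $m_j$ be the bound for
$Q_j$ from Lemma~\ref{lem:source}(2). Define $\beta \in \N^\N$ recursively by
\[ \beta_r = m_{\delta(\beta|r)}. \]
The finite sequences $\rho$ bounded by $\beta$ with $\theta \notin O_\rho$ form a
finitely branching tree. As $\theta \notin X$, it has no infinite branch, so it is
finite by K\"onig's lemma. Hence $\theta \in W_{\beta|n}$ for some $n \geq 1$, and
there is a halting run guessing $\beta|n$.

Put $x^{(j)} = \pp(2 \cdot 4^{\beta_r})$ if $j = \delta(\beta|r)$ for some $r < n$, and
$x^{(j)} = \pp(m_j)$ otherwise. In either case the argument of $\pp$ is at least
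$m_j$. So $(\lambda x^{(j)}, z) \in Q_j$ for all $\lambda > 0$ and all $z$. By
Lemma~\ref{lem:machine}(2), some point of $\Reach(Q_1, Q_2, \dots)$ has non-zero
first coordinate, contrary to the choice of the $Q_j$.
\end{proof}

\begin{rem}
When $\theta \in X$, the circular proof above uses no additional states. So (2)
also holds if equality in $Z_\E$ is replaced by the existence of an
$\E$-bisimulation, in the sense of~\cite[\S5]{Gar23}, relating $k_0$ and $k_1$.
\end{rem}

\section{Comparing the final bimodel with objects of traces}\label{sec:compare}

We end with three measures of the distance between $Z_\E$ and an object of traces.
As before, $\E$ is any semialgebraic extension of $\C$. The first measure is
computational. Trace equivalence of finite rational Segala systems is $\Pi^0_1$,
since each $\pi_n\dbr{s}$ is a computable rational polytope. By contrast:

\begin{cor}
Equality in $Z_\C$ of states of finite rational Segala systems is
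$\Sigma^1_1$-complete, and their equality in $Z_\E$ is $\Sigma^1_1$-hard. This is so
even for trace equivalent states in systems of one fixed shape.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to $X = \{1/(n+2) : n \in H\}$, where $H \subseteq \N$
is $\Sigma^1_1$-complete. The upper bound is Corollary~\ref{cor:upper}.
\end{proof}

The second is descriptive. Finite Segala systems with a chosen state form a
standard Borel space, with an open cube of probabilities for each shape and
choice of state. The trace is a Borel map from this space to the space of compact
sets of measures. For finite alphabets, the traces in Garner's three examples are
Borel in the same way.

\begin{cor}
No Borel map from the space of finite Segala systems with a chosen state to a
standard Borel space identifies exactly those states which are equal in $Z_\E$.
\end{cor}
\begin{proof}
Such a map would make every set $X$ in Theorem~\ref{thm:main} Borel. But there are
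$\Sigma^1_1$ subsets of $(0,1)$ which are not Borel, such as the set of binary codes
of ill-founded trees on $\N$; see~\cite{Mos09}.
\end{proof}

The third is ordinal. Trace equivalence is equality at stage $\omega$ of the
terminal sequence, and one might hope to reach the final bimodel by going somewhat
further.

\begin{cor}
For every countable ordinal $\xi$, there are two states of a finite Segala system
which are distinct in $Z_\E$ but have the same image in $V_\xi$. Hence the terminal
sequence of $B \cdot (\thg)$ on $\E$-models converges at no countable ordinal.
\end{cor}
\begin{proof}
Take the system of Theorem~\ref{thm:main} for a set $X$ which is not Borel. For
finite sequences $\nu$ of natural numbers, define subsets of $\R^d$ by
\[ A_{()} = \{y : y_1 = 0\}, \qquad
   A_{\nu n} = \{y : F_\theta(\{y\} \times P_n) \subseteq A_\nu\}. \]
Let $U^0_\theta$ be the tree of those $\nu$ such that $0 \in A_{\nu'}$ for every
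prefix $\nu'$ of $\nu$, including $\nu$ itself. Let $U_\theta^{\xi+1}$ consist of the
$\nu$ with $\nu n \in U_\theta^\xi$ for some $n$, and take intersections at limit
ordinals. Since $F_\theta$ is jointly continuous in $\theta$ and its arguments, the
condition $\nu \in U^0_\theta$ is closed in $\theta$. By induction, the set
\[ X_\xi = \{\theta : () \in U_\theta^\xi\} \]
is Borel for countable $\xi$. It contains $X$, because~\eqref{eq:safe} provides an
infinite branch of $U^0_\theta$ when $\theta \in X$. So we may choose
$\theta \in X_\xi \setminus X$, and for this value $\dbr{k_0} \neq \dbr{k_1}$.

We show by induction on $\eta$ that $\pi_\eta\dbr{k}$ lies in $A_\nu$ whenever
$\nu \in U_\theta^\eta$. This is trivial in $V_0 = 1$. It passes to limit ordinals,
because the projections from a limit are jointly injective. For a successor, let
$\nu n \in U_\theta^\eta$. Then $\pi_\eta\dbr{k}$ lies in $A_{\nu n}$, which contains
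$0$, and $\pi_\eta\dbr{l}$ lies in $P_n$. By Lemma~\ref{lem:propagate},
\[ \pi_{\eta+1}\dbr{k} = f\bigl(\iota_0\pi_\eta\dbr{k},\ \iota_1\pi_\eta\dbr{l}\bigr) \]
lies in $A_\nu$, where $f$ is the tuple of terms inducing $F_\theta$.

Taking $\eta = \xi$ and $\nu = ()$ gives $\pi_\xi\dbr{k_0} = \pi_\xi\dbr{k_1}$. So
$\pi_\xi \colon Z_\E \to V_\xi$ is not injective, whereas it would be invertible if
the terminal sequence converged at $\xi$.
\end{proof}

\end{document}
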